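\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}{Question}
\numberwithin{equation}{section}

\newcommand{\RCA}{{\sf RCA}_0}
\newcommand{\WKL}{{\sf WKL}_0}
\newcommand{\Ind}{{\sf I}\Sigma^0_2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Hilbert's fifth problem in reverse mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Montgomery--Zippin theorem says that every finite-dimensional, locally connected, locally compact group is a Lie group. We prove that, over $\RCA$, it is equivalent to the conjunction of weak K\"onig's lemma and $\Sigma^0_2$-induction. It therefore lies strictly between $\WKL$ and ${\sf ACA}_0$. In contrast, the solution of Hilbert's fifth problem, that every locally Euclidean group is a Lie group, is provable in $\WKL$, even for local groups. So is the Gleason--Yamabe theorem on groups without small subgroups.
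\end{abstract}

\section{Introduction}

Can every continuous group law on a manifold be made analytic by a change of coordinates? This is Hilbert's fifth problem. Gleason \cite{Gleason} and Montgomery--Zippin \cite{MZ} answered it in 1952, and their work gives more: a locally compact group is a Lie group as soon as it is finite-dimensional and locally connected. Yamabe \cite{Yamabe} showed that every locally compact group without small subgroups is a Lie group. The problem for local groups was settled much later by Goldbring \cite{Goldbring}.

These theorems look highly non-constructive. Their usual proofs extract convergent subsequences of functions and of compact sets, pass to the closed subgroup generated by all small subgroups, and build towers of Lie quotients. Modern accounts often use ultraproducts or nonstandard analysis \cite{Hirschfeld,DG,Tao}. Which axioms are really needed?

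Reverse mathematics makes this question precise \cite{Simpson}. The base system $\RCA$ has $\Delta^0_1$-comprehension and $\Sigma^0_1$-induction. Adding weak K\"onig's lemma gives $\WKL$, which is $\Pi^0_2$-conservative over primitive recursive arithmetic. A theorem of $\WKL$ is thus finitistically reducible in the sense of Hilbert's program. Sequential compactness requires the stronger system ${\sf ACA}_0$.

Several ingredients of the classical proofs are known to be equivalent to weak K\"onig's lemma. Shioji--Tanaka \cite{ST} treated Brouwer's fixed point theorem, Tanaka--Yamazaki \cite{TY} the Haar measure on compact groups, and Kihara \cite{Kihara} the invariance of domain and the non-embeddability of $\R^m$ in $\R^n$ for $m>n$. Kihara's reversal is our starting point: if weak K\"onig's lemma fails, then every Polish space embeds in $\R^3$. There is also a computability theory of locally compact groups \cite{LMN,MN}. We know of no earlier determination of the strength of the structure theorems themselves.

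We show that the Montgomery--Zippin theorem is equivalent to none of the five standard systems. Write $\Ind$ for the scheme of $\Sigma^0_2$-induction.

\begin{Theorem}\label{thm:main}
Over $\RCA$, these statements are equivalent:
\begin{enumerate}
\item Weak K\"onig's lemma together with $\Ind$.
\item Every finite-dimensional, locally connected, locally compact local group is Lie.
\item (Montgomery--Zippin) Every finite-dimensional, locally connected, locally compact group is Lie.
\item Every finite-dimensional, locally connected, compact abelian group is Lie.
\end{enumerate}
\end{Theorem}

Since $\Ind$ proves that the Ackermann function is total, the Montgomery--Zippin theorem is not finitistically reducible. The extra induction disappears if local connectedness comes with a modulus, or if the dimension is fixed in advance.

\begin{Theorem}\label{thm:modulus}
Let $n\geq3$ be a standard integer. Over $\RCA$, each of (2), (3), (4) becomes equivalent to weak K\"onig's lemma when restricted to groups with a modulus of local connectedness. The same holds for the restriction to groups which locally inject into $\R^n$.
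\end{Theorem}

In particular, the solution of Hilbert's own problem is finitistically reducible.

\begin{Theorem}\label{thm:H5}
$\WKL$ proves both of the following.
\begin{enumerate}
\item[(a)] (Gleason--Yamabe) Every locally compact local group without small subgroups is Lie.
\item[(b)] (Hilbert's fifth problem) Every locally Euclidean local group is Lie.
\end{enumerate}
\end{Theorem}

\begin{proof}[Proof of Theorems \ref{thm:main}--\ref{thm:H5}]
Theorem \ref{thm:H5}(a) is proved in Section \ref{sec:nss}. Together with Lemma \ref{lem:max} and Proposition \ref{prop:nss}, it gives (1)$\Rightarrow$(2) and the forward implications of Theorem \ref{thm:modulus}. The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are trivial. All reversals are in Section \ref{sec:rev}.

For Theorem \ref{thm:H5}(b), a chart is a local injection into some $\R^n$. In $\WKL$ its inverse is uniformly continuous on a closed coordinate ball, which gives local compactness. Open coordinate balls are connected, and searching for small ones gives a modulus of local connectedness. So Theorem \ref{thm:modulus} applies.
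\end{proof}

Here is the plan of the forward direction. We first construct functions $F$ on the group whose second differences are bounded by products of first differences. The convolution estimates used for this are due to Gleason and Yamabe, and we follow their treatment in \cite{BGT,Tao}. We replace the Peter--Weyl theorem by an approximate version with uniform constants, so that no closed subgroup has to be formed. We then exclude small subgroups without constructing Lie quotients or lifting one-parameter subgroups. The dimension is bounded by the finite Hex theorem, and approximate roots are found by walking along finite chains. The only use of $\Ind$ is to choose a scale at which the dimension is largest.

For the reversal, Kihara's embedding theorem gives weak K\"onig's lemma at once. From a failure of $\Ind$ we build a locally connected compact group which injects into a Euclidean space and still contains arbitrarily small circles.

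Theorem \ref{thm:H5} gives upper bounds only, and we do not settle the following questions.

\begin{Question}
Does the locally Euclidean case alone imply weak K\"onig's lemma?
\end{Question}

\begin{Question}
Is Theorem \ref{thm:H5}(a) provable in $\RCA$?
\end{Question}

\subsection{Preliminaries}

Polish spaces, open sets and continuous functions are coded as in \cite[Chapter II]{Simpson}. A compact space comes with a sequence of finite $2^{-p}$-nets $D_p$ \cite[Definition III.2.3]{Simpson}.

A \emph{local group} is a Polish space $(G,d)$ with a point $1$ and partial continuous operations $xy$ and $x^{-1}$, which are defined and satisfy the group axioms for all arguments near $1$. It is a \emph{group} if this holds for all arguments. Neighborhoods and balls are around $1$ unless stated otherwise. We use the following terms.
\begin{itemize}
\item $G$ is \emph{locally compact} if some ball lies in a compact subspace.
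\item $G$ \emph{locally injects into $\R^n$} if some neighborhood has a continuous injection into $\R^n$. It is \emph{finite-dimensional} if this holds for some $n$. Finite covering dimension in the sense of \cite{Kihara} implies this in $\RCA$, by the N\"obeling theorem proved there.
\item $G$ is \emph{locally connected} if for each $\varepsilon>0$ there are $\delta>0$ and a connected open set between the balls of radii $\delta$ and $\varepsilon$. A \emph{modulus} is a function giving such a rational $\delta$ for each rational $\varepsilon$.
\item $G$ is \emph{without small subgroups} if some neighborhood contains no $g\neq1$ together with all its powers.
\item $G$ is \emph{locally Euclidean} if some open neighborhood is homeomorphic to an open subset of some $\R^k$, $k\geq0$. It is \emph{Lie} if there is such a chart, sending $1$ to $0$, in which both operations are given near $0$ by absolutely convergent power series.
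\end{itemize}

We freely use $\Pi^0_1$-induction, $\Sigma^0_1$-bounding and bounded $\Sigma^0_1$-comprehension, all available in $\RCA$. The existence of a point in an open set is $\Sigma^0_1$, since the point can be taken from the countable dense set.

We also use these facts of $\WKL$ \cite[Sections IV.1--2]{Simpson}. Closed subsets of compact spaces have the Heine--Borel property, and continuous functions on them have moduli of uniform continuity. Continuous real functions on compact spaces attain their minima. Nonemptiness of a closed subset of a compact space is $\Pi^0_1$, and a sequence of nonempty such sets has a choice sequence.

Consequently, a countable system of closed conditions on a point of a compact space has a solution if every finite subsystem has arbitrarily good approximate solutions. A sequence of such systems has a sequence of solutions. We refer to this as \emph{compactness}. It applies to functions with a prescribed bound and modulus of continuity, coded by their values on the dense set. It also shows that real symmetric matrices have orthonormal eigenbases, since approximate ones can be computed.

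In a locally compact local group, fix a closed ball in the compact subspace on which all group terms of length at most $100$ are defined and obey the group identities. All computations take place well inside this ball. A word $(q_1,\dots,q_m)$ \emph{stays in} a small set $A$ if the partial products $p_0=1$, $p_i=p_{i-1}q_i$ all lie in $A$. By uniform continuity, the sequence $(p_i)$ can be computed as long as it remains in the ball, and staying in an open set is $\Sigma^0_1$. The usual rules for subwords, concatenations, powers and conjugates of such words follow by $\Pi^0_1$-induction.

\section{Proof of (1)$\Rightarrow$(2)}

Throughout this section we work in $\WKL$, and $G$ is a locally compact local group. For a function $f$ of small support, put
\[\tau_gf(x)=f(g^{-1}x),\qquad \partial_gf=\tau_gf-f,\]
extended by zero away from $1$. We write $\|f\|$ for the supremum norm. We have $\|\partial_{gh}f\|\leq\|\partial_gf\|+\|\partial_hf\|$ and
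\begin{equation}\label{eq:taylor}
\partial_{gh}=\partial_g+\partial_h+\partial_g\partial_h,\qquad
\partial_{g^N}=N\partial_g+\sum_{i<N}\partial_{g^i}\partial_g.
\end{equation}

\subsection{Gleason functions}

\subsubsection{Haar integral}

The following is a local form of the existence theorem of \cite{TY}.

\begin{Lemma}[$\WKL$]
There are a ball $\Omega_0$ and a linear functional $\int$ on the continuous functions vanishing outside $\Omega_0$ with these properties. If $f\geq0$ and $f\neq0$, then $0<\int f\leq\|f\|$. If $g\in\Omega_0$, then $\int\tau_gf=\int f$ whenever both sides are defined.
\end{Lemma}

\begin{proof}
We use Weil's construction. Take $\Omega_0$ small, put $\Omega_1=\Omega_0\cup\Omega_0^{-1}$, and fix $f_0\colon G\to[0,1]$ of small support with $f_0=1$ on $\Omega_1^2$. Take a countable dense rational cone of nonzero nonnegative functions vanishing outside $\Omega_0$, containing the basic bump functions. For each $f$ in it, find $N_f$ such that $f_0$ is at most a sum of $N_f$ translates of $f$. Consider these closed conditions on numbers $I(f)$:
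\begin{gather*}
1/N_f\leq I(f)\leq\|f\|,\qquad I(af+a'f')=aI(f)+a'I(f'),\\
I(f)\leq I(f')+\varepsilon\quad\text{if }\sup(\tau_gf-f')<\varepsilon\text{ for some }g\in\Omega_1.
\end{gather*}

Let $(f:\eta)$ be the infimum of $\sum a_i$ over all inequalities $f\leq\sum a_i\tau_{g_i}\eta$ with $a_i\geq0$. If $\eta$ is a bump function of sufficiently small support, the ratios $(f:\eta)/(f_0:\eta)$ satisfy any given finitely many conditions up to any given error \cite[Section 2.2]{Folland}. That estimate uses only uniform continuity and products of boundedly many elements near $1$. We need only rational approximations to finitely many infima, and bounded $\Sigma^0_1$-comprehension supplies them. Compactness gives $I$, which extends by continuity and linearity.
\end{proof}

Fix an open ball $\Omega$ with $(\Omega\cup\Omega^{-1})^{20}\subseteq\Omega_0$. Fix a symmetric open neighborhood $\Lambda$ such that $\Lambda^{20}$ lies in the ball of half the radius of $\Omega$. If $G$ locally injects into $\R^n$, we take $\Omega$ inside the domain of the injection. For the convolution $\psi*\eta(x)=\int\psi(y)\eta(y^{-1}x)\,dy$, invariance gives
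\begin{equation}\label{eq:conv}
\partial_g\partial_h(\psi*\eta)(x)=\int\partial_h\psi(y)\,(\partial_{y^{-1}gy}\eta)(y^{-1}x)\,dy.
\end{equation}

\subsubsection{Gleason's estimate}

An \emph{alphabet in} a set $B$ is a finite family $Q$ of letters $(q,N)$, closed under $(q,N)\mapsto(q^{-1},N)$, where $N\geq1$ and $q^i\in B$ for $|i|\leq N$. The letter $(q,N)$ has weight $1/N$. We write $Q[c]\subseteq A$ if every word of total weight at most $c$ stays in $A$. In that case $Q[c]$ denotes the finite family of their products.

\begin{Lemma}[$\WKL$]\label{lem:gleason}
Let $B\subseteq\Lambda$ be a symmetric open neighborhood. Let $\eta\colon G\to[0,1]$ be continuous, invariant under inversion and zero outside $B$, with $\int\eta^2\geq\beta$. Let $Q$ be an alphabet in $B$ such that $\|\partial_{y^{-1}q^iy}\eta\|\leq\theta$ for all $(q,N)\in Q$, $|i|\leq N$ and $y\in B^3$. If $Q[c]\subseteq B$ and $M(c+\theta)<\beta$, then $Q[Mc]\subseteq B^3$.
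\end{Lemma}

\begin{proof}
Define
\begin{equation}\label{eq:psi}
\psi=\max_w\bigl(\tau_w\eta-{\rm weight}(w)/c\bigr)^+,
\end{equation}
where $w$ ranges over the words of weight at most $c$. Then $\eta\leq\psi\leq1$, and $\psi$ vanishes outside $B^2$. Prefixing a letter $(q,N)$ to $w$ shows $\tau_q\psi\leq\psi+1/N$. Indeed, if the new word is too heavy, the term for $w$ was already below $1/N$. By symmetry, $\|\partial_q\psi\|\leq1/N$ when $c=1$; with general $c$ each weight is divided by $c$, and the same argument gives
\[\|\partial_q\psi\|\leq1/(cN).\]

Put $\varphi=\psi*\eta$. Then $0\leq\varphi\leq1$, $\varphi(1)\geq\beta$, and $\varphi$ vanishes outside $B^3$. By \eqref{eq:conv}, $\|\partial_{q^i}\partial_q\varphi\|\leq\theta/(cN)$ for $i<N$. So \eqref{eq:taylor} gives $N\|\partial_q\varphi\|\leq1+\theta/c$. Now use $\Sigma^0_1$-induction along a word of weight at most $Mc$. Each successive partial product $w$ satisfies $\|\partial_w\varphi\|\leq M(c+\theta)<\varphi(1)$. Evaluating at $w$ gives $\varphi(w)>0$, so $w\in B^3$.
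\end{proof}

\subsubsection{An approximate Peter--Weyl theorem}

The point of the next lemma is that $\omega$ depends on neither $L$ nor $S$.

\begin{Lemma}[$\WKL$]\label{lem:PW}
From a symmetric open neighborhood $U\subseteq\Lambda$ one can compute a modulus of continuity $\omega$, and from $U$ and $L\geq1$ an integer $M$, with the following property. Let $S$ be a sequence of points, including $1$, such that all words in $S$ of length at most $M$ stay in $\Lambda^3$. Then there is a continuous $\rho\colon G\to[0,1]$, with modulus $\omega$ at $1$, such that:
\begin{enumerate}
\item[(a)] $\rho(1)=0$ and $\rho=1$ outside $U$. For $g,h\in\Omega$ we have $\rho(g^{-1})=\rho(g)$ and $\rho(gh)\leq\rho(g)+\rho(h)$.
\item[(b)] If $g$ lies in the closure $\overline S$, $1\leq\ell\leq L$, and $\rho(g^i)\leq1/2$ for $0\leq i\leq\ell$, then $\rho(g)\leq2/\ell$.
\end{enumerate}
\end{Lemma}

\begin{proof}
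Use the inner product $\langle f,f'\rangle=\int ff'$ and its norm $\|\cdot\|_2$. Choose a neighborhood $O\subseteq\Lambda$ with $wOO^{-1}w^{-1}\subseteq U$ for all $w\in\Lambda^3$. Choose $f$ supported in $O$ with $\|f\|_2=1$, and put $f_w=\tau_wf$. Then $\tau_gf_w\perp f_w$ for $g\in\Omega\setminus U$ and $w\in\Lambda^3$. By uniform continuity, find $D$ such that these $f_w$ are covered by $D$ open balls of radius $1/20$. Put
\[\gamma=1/(80000D^2),\qquad M=128L^2/\gamma^2.\]

Let $\mathcal A_m$ consist of the rational convex combinations of the projections onto the lines $\R f_w$, where $w\in S^m$. Let $b_m$ be the least integer such that some $A\in\mathcal A_m$ has squared Hilbert--Schmidt norm $\|A\|_{HS}^2<b_m/M$. The sequence $(b_m)_{m\leq M}$ exists by bounded $\Sigma^0_1$-comprehension. It is nonincreasing and lies in $[1,M+1]$, so $b_m-b_{m+1}\leq1$ for some $m<M$. Fix a witness $A$ for this $b_m$.

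For $g\in S$, the conjugate $A^g=\tau_gA\tau_g^{-1}$ has the same norm as $A$, and $(A+A^g)/2\in\mathcal A_{m+1}$. The parallelogram law gives
\[\|A^g-A\|_{HS}^2\leq8/M.\]
By continuity this holds for $g\in\overline S$.

The operator $A$ is positive, of finite rank and of trace $1$. It can be diagonalized through its weighted Gram matrix. Divide $[1/(200D),1/(100D)]$ into $400D$ intervals of length $\gamma$. At most $200D$ eigenvalues lie there, so one interval $(\alpha,\alpha+\gamma)$ contains none. Let $E$ be spanned by the eigenvectors with eigenvalue above $\alpha$, and let $P$ be the projection onto $E$.

If $Ae=\lambda e$ with $\lambda>\alpha$, then $(\lambda-A)\tau_ge=(A^g-A)\tau_ge$. Hence $\gamma\|(1-P)\tau_ge\|_2\leq\|(A^g-A)\tau_ge\|_2$. Summing squares over an orthonormal eigenbasis of $E$, we get
\begin{equation}\label{eq:inv}
\|(1-P)\tau_ge\|_2\leq\|e\|_2/(4L)\qquad(e\in E,\ g\in\overline S).
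\end{equation}

For $g\in\Omega$, let $\rho(g)$ be the minimum of $1$ and the operator norm of $\partial_g$ restricted to $E$. Put $\rho=1$ outside $\Omega$. A unit vector of $E$ equals $Ae'$ with $\|e'\|_2\leq200D$. Therefore
\[\rho(g)\leq200D\sup_{w\in\Lambda^3}\|\partial_{w^{-1}gw}f\|_2,\]
which provides $\omega$.

One of the $D$ balls carries mass at least $1/D$ in the convex combination $A$. Let $f_w$ lie in that ball. We claim that $\|(1-P)f_w\|_2\leq1/5$. Otherwise the unit vector $z$ in the direction of $(1-P)f_w$ has $\langle z,f_{w'}\rangle\geq1/10$ for all $f_{w'}$ in the ball. Then $\langle Az,z\rangle\geq1/(100D)>\alpha$, although $z\perp E$. This proves the claim. For $g\in\Omega\setminus U$ it follows that $\|\partial_gPf_w\|_2\geq\sqrt2-2/5>1$, so $\rho(g)=1$. The rest of (a), and continuity, follow because translations are isometries.

For (b), let $e\in E$ be a unit vector. Splitting $\partial_ge$ by $P$ and using \eqref{eq:inv}, we get $\|\partial_{g^i}\partial_ge\|_2\leq\rho(g)/2+1/(2L)$. By \eqref{eq:taylor},
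\[\ell\rho(g)\leq1/2+\ell\rho(g)/2+\ell/(2L),\]
and so $\rho(g)\leq2/\ell$.
\end{proof}

Given such a $\rho$, put
\[B=\{g:\rho(g)<1/14\},\qquad\eta=(1-14\rho)^+.\]
Then $\|\partial_g\eta\|\leq14\rho(g)$. From $\omega$ we find a bump function below $\eta^2$. So from $U$ alone we can compute a rational $\beta=\beta(U)$ with $0<\beta\leq\int\eta^2\leq1$.

\begin{Lemma}[$\WKL$]\label{lem:boot}
In this situation, suppose $L\geq30$. Let $Q$ be an alphabet in $B$ with $\rho(y^{-1}q^iy)\leq\theta$ for all $(q,N)\in Q$, $|i|\leq N$ and $y\in B^3$. If $Q[c]\subseteq\overline S$ and $60(c+14\theta)<\beta$, then $Q[c]\subseteq B$.
\end{Lemma}

\begin{proof}
The $\Sigma^0_1$ statement $Q[c']\subseteq B$ holds when $c'=2^{-i}c$ is below all weights. Suppose it holds for $c'$, where $2c'\leq c$. Lemma \ref{lem:gleason} gives $Q[60c']\subseteq B^3$. Thus each $g\in Q[2c']$ has $\rho(g^i)<3/14$ for $0\leq i\leq30$. By Lemma \ref{lem:PW}(b), $\rho(g)\leq1/15$. Hence $Q[2c']\subseteq B$, and induction finishes the proof.
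\end{proof}

\subsubsection{Construction of Gleason functions}

\begin{Lemma}[$\WKL$]\label{lem:trap}
There are a symmetric open neighborhood $V\subseteq\Lambda$ and a rational $c_0>0$ such that $Q[c_0]\subseteq\Lambda$ for every alphabet $Q$ in $V$.
\end{Lemma}

\begin{proof}
Take $\omega$, $M$ and $\beta$ for $U=\Lambda$ and $L=30$. Fix a symmetric bump function $\eta_0\colon G\to[0,1]$ supported in $\Lambda$. Choose $c_0,\theta>0$ with
\[2M(c_0+\theta)<\textstyle\int\eta_0^2,\qquad60(c_0+14\theta)<\beta.\]
Choose $V$ so that, for $g\in V$ and $y\in\Lambda^3$, we have $\|\partial_{y^{-1}gy}\eta_0\|\leq\theta$, and the modulus $\omega$ forces $\rho(y^{-1}gy)\leq\theta$.

Let $Q$ be an alphabet in $V$. Suppose $Q[c]\subseteq\Lambda$ and $2c\leq c_0$. Lemma \ref{lem:gleason}, applied to $\eta_0$, gives $Q[2Mc]\subseteq\Lambda^3$. So Lemma \ref{lem:PW} applies to $S=Q[2c]$. For the resulting $\rho$, Lemma \ref{lem:boot} gives $Q[2c]\subseteq B\subseteq\Lambda$. We conclude by the same $\Sigma^0_1$-induction as before.
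\end{proof}

Fix closed balls $C_j\subseteq\Lambda$ of positive radii at most $2^{-j}$.

\begin{Proposition}[$\WKL$]\label{prop:F}
There is a sequence of continuous functions $F_j$, vanishing outside $C_j$, with the following property. If $g,h\in\Omega$ and $\|\partial_gF_j\|,\|\partial_hF_j\|<2$, then $g,h\in C_j$ and
\[\|\partial_g\partial_hF_j\|\leq\|\partial_gF_j\|\,\|\partial_hF_j\|.\]
\end{Proposition}

\begin{proof}
The conditions on $F_j$ are closed. By compactness, it suffices to show for each $j$ separately that there is a solution whose bound and modulus are computed from $j$.

Choose a symmetric open neighborhood $U\subseteq V\cap C_j$. Put $\beta=\beta(U)$ and $c=\beta/200$, and take $L\geq28/c$. Take $M$ from Lemma \ref{lem:PW}, and an integer $R\geq\max(L,M/c_0)$. All these constants are computed from $j$.

Let $S$ list the products of all words of weight at most $c_0/M$ over alphabets in $V$ which use only points of the dense set and their inverses. The corresponding products over arbitrary alphabets in $V$ lie in $\overline S$. By Lemma \ref{lem:trap}, Lemma \ref{lem:PW} applies to $S$. Let $\rho$, $B$, $\eta$ be the result.

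Call $g$ \emph{$N$-slow} if $g^i\in B$ for $|i|\leq N$. Suppose $\rho(g^i)\leq1/2$ for $|i|\leq R$. Then $(g,R)$ is a letter in $V$ of weight at most $c_0/M$. So $g\in\overline S$, and $\rho(g)\leq2/L$. Applying this to powers of $g$ gives
\begin{equation}\label{eq:slow}
\rho(g^i)\leq1/2\text{ for }|i|\leq NR\quad\Longrightarrow\quad\rho(g^i)\leq2/L\text{ for }|i|\leq N.
\end{equation}
In particular, such a $g$ is $N$-slow.

Let $Q$ be an alphabet in which each letter $(q,N)$ has $NR$-slow $q$. For $y\in B^3$, \eqref{eq:slow} applies to $y^{-1}qy$. Also $Q[c]\subseteq\overline S$, since the letters $(q,NR)$ form an alphabet in $V$ and $c/R\leq c_0/M$. Lemma \ref{lem:boot}, with $\theta=2/L$, gives $Q[c]\subseteq B$. The function \eqref{eq:psi} therefore satisfies
\begin{gather*}
\eta\leq\psi\leq\min(1,(2-14\rho)^+),\qquad|\psi(xz)-\psi(x)|\leq14\rho(z),\\
\|\partial_q\psi\|\leq1/(cN)\quad\text{for }(q,N)\in Q.
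\end{gather*}
Slowness is an open condition. So by compactness one function $\psi$ satisfies these inequalities for all $N\geq1$ and all $NR$-slow $q$.

Put $\varphi=\psi*\psi$. Then $0\leq\varphi\leq1$, $\varphi(1)\geq\beta$, and $|\varphi(xz)-\varphi(x)|\leq14\rho(z)$. Moreover $\varphi$ vanishes wherever $\rho\geq2/7$.

Let $g$ be $NR^2$-slow and $h$ be $N'R^2$-slow. If $\partial_h\psi(y)\neq0$, then $\rho(y)<3/14$, so $y^{-1}gy$ is $NR$-slow by \eqref{eq:slow}. Hence \eqref{eq:conv} gives
\[\|\partial_g\partial_h\varphi\|\leq1/(c^2NN').\]
Conversely, let $g\in\Omega$ and $NR^3\|\partial_g\varphi\|<\beta$, where $N\geq1$. Then $\varphi(g^i)>0$ for $|i|\leq NR^3$, so $g$ is $NR^2$-slow by \eqref{eq:slow}.

Put $\kappa=\beta/(4R^3)$. If $\|\partial_g\varphi\|\leq\kappa$, we can take $N\geq\kappa/\|\partial_g\varphi\|$, or any $N$ if the norm is zero. Thus, whenever $\|\partial_g\varphi\|,\|\partial_h\varphi\|\leq\kappa$, we have $g,h\in U$ and
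\[\|\partial_g\partial_h\varphi\|\leq(c\kappa)^{-2}\|\partial_g\varphi\|\,\|\partial_h\varphi\|.\]
The function $F_j=2(c\kappa)^{-2}\varphi$ is as required.
\end{proof}

For $g\in\Omega$ define
\[v_j(g)=(\partial_gF_0,\dots,\partial_gF_j),\qquad|g|_j=\|v_j(g)\|=\max_{i\leq j}\|\partial_gF_i\|.\]
We omit $j$ when it is fixed. We have $|gh|\leq|g|+|h|$ and $|g^{-1}h|=\|v(h)-v(g)\|$. Every $g$ with $|g|\leq1$ lies in $C_j$, and $v[C_j]$ is totally bounded. By \eqref{eq:taylor},
\[\|v(gh)-v(g)-v(h)\|\leq|g||h|\qquad(|g|,|h|\leq1).\]
Summing along a word, we obtain
\begin{align}
\Bigl\|v(q_1\cdots q_m)-\sum v(q_i)\Bigr\|&\leq s^2/2&&\text{if }s=\textstyle\sum|q_i|\leq1,\label{eq:sum}\\
m|h|&\leq2|h^m|&&\text{if }m|h|\leq1.\label{eq:power}
\end{align}
For $u'=y^{-1}uy$, comparing $v(yu')$ with $v(uy)$ gives $\|v(u')-v(u)\|\leq|y|(|u|+|u'|)$. Hence
\begin{equation}\label{eq:conj}
\|v(y^{-1}uy)-v(u)\|\leq3|y||u|\qquad\text{if }|y|,|u|\leq1/3.
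\end{equation}

\subsection{Groups without small subgroups}\label{sec:nss}

\begin{proof}[Proof of Theorem \ref{thm:H5}(a)]
If $|g|_j=0$, then all powers of $g$ lie in $C_j$. So we can fix $j$ such that $|g|=0$ only for $g=1$. By the Heine--Borel property, $|x^{-1}y|$ and $d(x,y)$ are then uniformly equivalent on $C_j$, with moduli.

Let $Y$ be a local homomorphism from an interval around $0$ into $G$, with $|Y(t)|\leq a|t|$. By \eqref{eq:sum}, $\|v(Y(t))-mv(Y(t/m))\|\leq a^2t^2/2$. Hence $DY=\lim_{t\to0}v(Y(t))/t$ exists, and
\begin{equation}\label{eq:D}
\|v(Y(t))-t\,DY\|\leq2a^2t^2\qquad(a|t|\leq1).
\end{equation}

\emph{Step 1: a maximal frame.}
A \emph{frame} is a tuple $X_1,\dots,X_k$ of local homomorphisms on $[-1,1]$, with $|X_i(t)|\leq|t|$, such that each $e_i=DX_i$ has distance at least $1/4$ from the span of $e_1,\dots,e_{i-1}$. Coded by their values at rationals, the frames of length $k$ form a closed subset of a compact space, by \eqref{eq:D}. So their existence is $\Pi^0_1$. The vectors $v(X_i(1/32))$ are pairwise at least $1/256$ apart, so $k$ is bounded. Fix a frame of maximal length. Put $e(t)=\sum t_ie_i$ and $E=e[\R^k]$, and give $\R^k$ the norm $|t|=\|e(t)\|$.

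We claim that
\begin{equation}\label{eq:span}
\dist(v(y),E)\leq|y|/4\quad\text{for all $y$ near }1.
\end{equation}
Otherwise take counterexamples $y$ arbitrarily near $1$. Consider the maps $t\mapsto y^{m(t)}$, where $m(t)|y|$ lies between $0$ and $t$ and within $2|y|$ of $t$. By \eqref{eq:sum}, they are approximate solutions of the conditions
\[X(s)X(t)=X(s+t),\quad|X(t)|\leq|t|,\quad\dist(v(X(t)),E)\geq t/4-t^2\ \ (t>0).\]
A solution extends the frame, which is impossible. This proves \eqref{eq:span}. If $k=0$, it says that $1$ is isolated, and we are done.

\emph{Step 2: a chart.}
Put $\Phi(t)=X_1(t_1)\cdots X_k(t_k)$ and $y_i=X_{i+1}(t_{i+1})\cdots X_k(t_k)$. For small $t,t'$,
\begin{equation}\label{eq:Phi}
\Phi(t)^{-1}\Phi(t')=\prod_{i=1}^ky_i^{-1}X_i(t_i'-t_i)y_i.
\end{equation}
The constants in the $O$-terms below depend only on the frame. By \eqref{eq:sum}, \eqref{eq:conj} and \eqref{eq:D},
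\begin{equation}\label{eq:bilip}
v(\Phi(t)^{-1}\Phi(t'))=e(t'-t)+O\bigl((|t|+|t'|)|t'-t|\bigr).
\end{equation}
Fix a closed cube around $0$ on which the error is at most $|t'-t|/10$. There $\Phi$ is bi-Lipschitz.

Given $g$ near $1$, minimize $|\Phi(t)^{-1}g|$ over the cube. At a minimum, $y=\Phi(t)^{-1}g$ has $|y|\leq|g|$, so $t=O(|g|)$. If $y\neq1$, use \eqref{eq:span} to choose $s$ with $\|v(y)-e(s)\|<|y|/3$. Then $t+s$ lies in the cube, and \eqref{eq:bilip} gives $|\Phi(t+s)^{-1}g|<|y|$, a contradiction. So $g=\Phi(t)$. The bi-Lipschitz bound provides a code for $\Phi^{-1}$, which is thus a chart near $1$.

\emph{Step 3: analyticity.}
By \eqref{eq:bilip}, $v(\Phi(t))=e(t)+O(|t|^2)$. So $D(gX_ig^{-1})\in E$ for $g$ near $1$. Let $A(g)$ be the matrix whose $i$th column gives the coordinates of this vector. It is continuous in $g$ by \eqref{eq:D}. By \eqref{eq:sum} and \eqref{eq:D},
\[\Phi^{-1}(g\Phi(t)g^{-1})=A(g)t+O(|t|^2).\]
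Hence $A(gh)=A(g)A(h)$ near $1$. The continuous local matrix homomorphism $s\mapsto A(X_i(s))$ is differentiable, as one sees by multiplying it by its invertible integral over a short interval. So it equals $\exp(sB_i)$ for some matrix $B_i$.

Let $J(t)$ be the matrix whose $i$th column is the $i$th column of
\[A(y_i^{-1})=\exp(-t_kB_k)\cdots\exp(-t_{i+1}B_{i+1}).\]
Then $J$ is an everywhere convergent power series, and $J(0)=I$. From \eqref{eq:Phi},
\[v(\Phi(t)^{-1}\Phi(t'))=e\bigl(J(t)(t'-t)\bigr)+O(|t'-t|^2).\]

For small $s,t\in\R^k$, put $z(\sigma)=\Phi^{-1}(\Phi(s)\Phi(\sigma t))$ for $0\leq\sigma\leq1$. We have $\Phi(z(\sigma))^{-1}\Phi(z(\sigma'))=\Phi(\sigma t)^{-1}\Phi(\sigma't)$. So $z$ is Lipschitz, and
\[J(z(\sigma))\bigl(z(\sigma')-z(\sigma)\bigr)=(\sigma'-\sigma)J(\sigma t)t+O(|\sigma'-\sigma|^2).\]
Summing over fine partitions yields
\[z(\sigma)=s+\int_0^\sigma J(z(\xi))^{-1}J(\xi t)\,t\,d\xi.\]

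Give power series in $(\sigma,s,t)$ the weighted $\ell^1$ norm, with weight $1$ for $\sigma$ and weight $\varepsilon$ for each other variable. For small $\varepsilon$, the right side maps a ball of radius $O(\varepsilon)$ into itself with Lipschitz constant $O(\varepsilon)$. Picard iteration converges at an explicit rate to a power series solution. The same estimate in the supremum norm shows that this solution is $z$. Thus the product $s*t=z(1)$ is an absolutely convergent series, with linear part $s+t$. The same contraction argument solves $t*w=0$ by a series $w(t)$, so inversion is analytic too.
\end{proof}

\subsection{Small subgroups of finite-dimensional groups}

\subsubsection{Approximate roots}

In the next two lemmas $j$ is fixed.

\begin{Lemma}[$\WKL$]\label{lem:open}
For every neighborhood $O$ there is $a>0$ such that, whenever $|g|<a$, some $g'\in O$ has $v(g')=v(g)$.
\end{Lemma}

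\begin{proof}
Cover $C_j$ by finitely many closed subsets, each so small that $xy^{-1}\in O$ for all $x,y$ in it. The statement that one of them contains no zero of $v$ is $\Sigma^0_1$, witnessed by a positive lower bound for $|\cdot|$ there. Let $a\leq1$ be a common lower bound for all such sets. If $|g|<a$, then $g$ lies in a set containing a zero $z$ of $v$. Take $g'=gz^{-1}$.
\end{proof}

\begin{Lemma}[$\WKL$]\label{lem:scale}
For each $m\geq2$ there are arbitrarily small $a>0$ with the following property. If $|y|\leq a$, then some $u$ has $m|u|<2a$ and $\|mv(u)-v(y)\|<a/4$.
\end{Lemma}

\begin{proof}
Let $0<a_0\leq1/100$, and suppose the property fails for every $a_i=a_0m^{-i}$. The counterexamples for $a_i$ form a closed subset of $C_j$. So we can choose a sequence $(y_i)$ of them.

For $i<i'$, put $u=y_{i'}^{m^{i'-i-1}}$. Then $m|u|\leq a_i$, and by \eqref{eq:sum}, $mv(u)$ is within $a_i^2$ of $(a_i/a_{i'})v(y_{i'})$. Hence
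\[\|v(y_i)/a_i-v(y_{i'})/a_{i'}\|\geq1/4-a_0.\]
Again by \eqref{eq:sum}, $v(y_i^{m^i})$ is within $a_0^2/2$ of $a_0v(y_i)/a_i$. These vectors are therefore pairwise at least $a_0/5$ apart. This contradicts the total boundedness of $v[C_j]$.
\end{proof}

Put $r=1/1000$. Call $g$ \emph{$j$-reachable} if there are chains $1=x_0,\dots,x_T=g$ with arbitrarily small steps $d(x_t,x_{t+1})$ and with $|x_t|_j<r$ throughout.

The next lemma has two uses. For $l=j$, its hypothesis \eqref{eq:gap} is trivial, and it carries a direction seen at one scale down to all smaller scales. For $l>j$, it replaces the usual argument with covering spaces.

\begin{Lemma}[$\WKL$]\label{lem:root}
Let $j\leq l$, $0<\delta\leq1$ and $K\geq1$. Suppose that for all $x\in\Omega$,
\begin{equation}\label{eq:gap}
|x|_l<\delta\quad\Longrightarrow\quad|x|_l\leq K|x|_j.
\end{equation}
Let $g$ be $j$-reachable. For all large $m$ and all $\varepsilon>0$ there is $h$ with
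\[m|h|_j<3r,\qquad|h|_l\leq K|h|_j,\qquad|h^{-m}g|_l<\varepsilon.\]
\end{Lemma}

\begin{proof}
Write $v=v_j$ and $|\cdot|=|\cdot|_j$. Let $m\geq2$ satisfy $3Kr/m<\delta/10$. Take $a$ from Lemma \ref{lem:scale} with $a<r$ and $Ka<\min(\delta/10,\varepsilon)$. By Lemma \ref{lem:open}, we may also assume that any $u$ with $|u|<2a$ can be replaced by one with the same $v(u)$ and with $|u|_l<\delta$. Choose a chain from $1$ to $g$ with $|x_t|<r$ and $|x_t^{-1}x_{t+1}|_l<a/2$.

We show by $\Sigma^0_1$-induction on $t$ that some $h$ satisfies the open conditions
\[m|h|<3r,\qquad|h|_l<\delta,\qquad|h^{-m}x_t|<a/2,\qquad|h^{-m}x_t|_l<\delta.\]
By \eqref{eq:gap}, the case $t=T$ proves the lemma. For $t=0$, take $h=1$.

Given $h$ for $t$, put $y=h^{-m}x_{t+1}$. Then $|y|<a$, and \eqref{eq:gap} gives $|y|_l\leq Ka$ and $|h|_l<\delta/10$. Choose $u$ for $y$ by Lemma \ref{lem:scale}, with $|u|_l<\delta$. For $i<m$ put $u_i=h^{-i}uh^i$. Put $z=u_{m-1}\cdots u_0$, so that $(hu)^m=h^mz$. By \eqref{eq:conj},
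\[\|v(u_i)-v(u)\|\leq9r|u|,\qquad|u_i|<4a/m.\]
If $|u_i|_l<\delta$, then $|u_i|_l\leq4Ka/m$ by \eqref{eq:gap}, and so $|u_{i+1}|_l\leq|u_i|_l+2|h|_l<\delta$. By induction on $i$, these bounds hold for all $i<m$. Thus $|z|_l\leq4Ka$. By \eqref{eq:sum},
\[\|v(z)-mv(u)\|\leq18ra+8a^2<a/4.\]

Now $(hu)^{-m}x_{t+1}=z^{-1}y$, and
\[|z^{-1}y|=\|v(y)-v(z)\|<a/2,\qquad|z^{-1}y|_l\leq5Ka<\delta.\]
Also $|hu|_l<\delta/10+Ka<\delta$. Finally, $m|hu|<3r+2a<1$, so \eqref{eq:power} gives $m|hu|\leq2|(hu)^m|<2r+a<3r$. Hence $hu$ works for $t+1$.
\end{proof}

\begin{Lemma}[$\WKL$]\label{lem:down}
Let $j\leq l$, and let $g$ be $l$-reachable with $|g|_j>0$. Then every neighborhood contains an $h$ such that, for some $m$ and for both $i=j$ and $i=l$,
\[\frac{|g|_i}{2}\leq m|h|_i\leq2|g|_i,\qquad\Bigl\|\frac{v_i(h)}{|h|_i}-\frac{v_i(g)}{|g|_i}\Bigr\|\leq6|g|_i.\]
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem:root} with both indices equal to $l$. By \eqref{eq:sum} and \eqref{eq:power},
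\[\|mv_i(h)-v_i(g)\|\leq2(|g|_i+\varepsilon)^2+\varepsilon\leq3|g|_i^2\]
for small $\varepsilon$. This implies the stated bounds. For large $m$, Lemma \ref{lem:open} moves $h$ into the given neighborhood without changing $v_l(h)$.
\end{proof}

\subsubsection{Dimension}

Call $h_1,\dots,h_k$ \emph{$\lambda$-independent for $v_j$} if all $|h_i|_j>0$ and
\[\min_{\sum|t_i|=1}\Bigl\|\sum t_i\frac{v_j(h_i)}{|h_i|_j}\Bigr\|>\lambda.\]
This is an open condition. Let $P(j,k)$ say that, for some $\lambda\in(0,1)$, every neighborhood contains such a $k$-tuple. We regard $P(j,0)$ as true.

We use Gale's Hex theorem \cite{Gale}: if the points of a finite box in $\mathbb Z^k$ are colored with $k$ colors, then a monochromatic path joins two opposite faces. Here consecutive points of the path differ by at most $1$ in each coordinate. Gale's proof follows a path in a finite graph, so it goes through in $\RCA$.

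\begin{Lemma}[$\WKL$]\label{lem:dim}
If $G$ locally injects into $\R^n$, then $P(j,n+1)$ fails for every $j$.
\end{Lemma}

\begin{proof}
Let $\iota$ be the injection and $k=n+1$. Suppose $\lambda$ witnesses $P(j,k)$, and put $\theta=\lambda/(10k^2)$. By the Heine--Borel property, there is $\varepsilon>0$ such that for $x,y\in C_j$,
\[\|v(x)-v(y)\|\geq\lambda\theta/4\quad\Longrightarrow\quad|\iota(x)-\iota(y)|>\varepsilon.\]

Cover $\R^n$ by $k$ families of open cubes of diameter less than $\varepsilon$, such that distinct cubes in one family are more than some $\gamma>0$ apart. To do this, take $k$ equally spaced diagonal shifts of a fine grid and shrink the cubes slightly. Each coordinate of a point rules out at most one shift.

Choose $\lambda$-independent $h_1,\dots,h_k$ very near $1$, and integers $m_i$ with $\theta/2\leq m_i|h_i|\leq\theta$. For $0\leq a_i\leq m_i$, put $\Psi(a)=h_1^{a_1}\cdots h_k^{a_k}\in C_j$. Increasing $a_i$ by one replaces a product $xy$ by $xh_iy$, with $x,y\in C_j$. By uniform continuity, we may therefore choose the $h_i$ so that $\iota\circ\Psi$ changes by less than $\gamma$ between adjacent points of the box.

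Color $a$ by a family covering $\iota(\Psi(a))$. The image of a monochromatic path lies in a single cube. So there are $a,b$ on opposite faces with $|\iota(\Psi(a))-\iota(\Psi(b))|<\varepsilon$. But \eqref{eq:sum} and independence give
\[\|v(\Psi(a))-v(\Psi(b))\|\geq\lambda\theta/2-k^2\theta^2\geq\lambda\theta/4,\]
a contradiction.
\end{proof}

\begin{Lemma}[$\WKL$]\label{lem:max}
Let $G$ be locally connected. Then for each $j$ there is a ball consisting of $j$-reachable points. Suppose also that $G$ locally injects into $\R^n$, and that one of the following holds:
\begin{enumerate}
\item[(i)] $\Ind$;
\item[(ii)] $G$ has a modulus of local connectedness;
\item[(iii)] $n$ is a fixed standard integer.
\end{enumerate}
Then there are $j$ and $k$ such that $P(j,k)$ holds and $P(l,k+1)$ fails for all $l$.
\end{Lemma}

\begin{proof}
Compute rationals $\varepsilon_j>0$ such that $|x|_j<r$ on the ball of radius $2\varepsilon_j$. Let $H(j,\delta)$ be the following statement. For every $p$, each point of $D_p$ at distance less than $\delta$ from $1$ is joined to $1$ by a chain in $D_p\cup\{1\}$, with steps at most $2^{1-p}$, staying at distance at most $\varepsilon_j+2^{-p}$ from $1$. Chains without repetitions suffice, so $H(j,\delta)$ is $\Pi^0_1$. It implies that every point of the open ball of radius $\delta$ is $j$-reachable.

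Suppose a connected open set $O$ lies between the balls of radii $\delta$ and $\varepsilon_j$. Consider those open balls of radius $2^{-p}$ around points of $D_p\cup\{1\}$ which meet $O$. Their intersection graph exists by bounded $\Sigma^0_1$-comprehension, and it is connected because $O$ is. So $H(j,\delta)$ holds. This proves the first assertion.

We claim that $\exists j\,P(j,k)$ is equivalent to the following statement.
\begin{quote}
There are $j$, rationals $\delta,\lambda>0$ with $H(j,\delta)$, and a $k$-tuple $(g_i)$ in the open ball of radius $\delta$, which is $\lambda$-independent for $v_j$ and has all $|g_i|_j<\lambda/12$.
\end{quote}
The forward direction is clear. Conversely, Lemma \ref{lem:down} turns such a tuple into $(\lambda/2)$-independent tuples in every neighborhood.

The displayed statement is $\Sigma^0_2$. In case (ii), we may take $\delta$ from the modulus and omit $H(j,\delta)$, which makes it $\Sigma^0_1$. It holds for $k=0$, and it fails for $k=n+1$ by Lemma \ref{lem:dim}. In cases (i) and (ii), induction gives a $k$ where it holds while failing at $k+1$. In case (iii), a finite case distinction suffices.
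\end{proof}

\subsubsection{Absence of small subgroups}

\begin{Proposition}[$\WKL$]\label{prop:nss}
Let $G$ be locally connected. Suppose that $P(j,k)$ holds and that $P(l,k+1)$ fails for all $l$. Then $G$ is without small subgroups.
\end{Proposition}

\begin{proof}
Fix $l\geq j$. We first prove \eqref{eq:gap} for some $\delta$ and $K$.

Let $\lambda$ witness $P(j,k)$. Choose $l$-reachable $g_1,\dots,g_k$ which are $\lambda$-independent for $v_j$ and have $|g_i|_j<\lambda/12$. Take $K_0\geq1$ bounding all the ratios $4|g_i|_l/|g_i|_j$. By Lemma \ref{lem:down}, every neighborhood contains $h_1,\dots,h_k$ which are $(\lambda/2)$-independent for $v_j$ and satisfy $|h_i|_l\leq K_0|h_i|_j$. Put $\mu=\lambda/(2K_0)$ and $K=6/\mu$.

Suppose \eqref{eq:gap} fails for this $K$ and every $\delta$. By Lemma \ref{lem:open} for $v_l$, every neighborhood contains an $x$ with $|x|_l>K|x|_j$. Let $T=\sum|t_i|$ and $T+|t|=1$. Then
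\[\Bigl\|\sum t_i\frac{v_l(h_i)}{|h_i|_l}+t\frac{v_l(x)}{|x|_l}\Bigr\|\geq\max\{\mu T-1/K,\ |t|-T\}\geq\mu/6.\]
The first entry of the maximum comes from the components belonging to $v_j$, and the second from the triangle inequality. The last inequality follows by distinguishing $T\geq1/3$ from $T<1/3$. So $\mu/7$ witnesses $P(l,k+1)$, a contradiction. This proves \eqref{eq:gap}.

Now let $W$ be a ball of $j$-reachable points. It does not depend on $l$. Suppose all powers of $g$ lie in $W$. Then $|g^m|_j<r$ for all $m$, so $|g|_j=0$ by \eqref{eq:power}. For any $l\geq j$ and $\varepsilon>0$, take $h$ and $m$ from Lemma \ref{lem:root}. We have $m|h|_j\leq2|h^m|_j<2\varepsilon$, and hence
\[|g|_l\leq m|h|_l+\varepsilon\leq(2K+1)\varepsilon.\]
Thus $|g|_l=0$, and $g\in C_l$, for every $l\geq j$. Therefore $g=1$.
\end{proof}

\section{Proof of (4)$\Rightarrow$(1)}\label{sec:rev}

In an analytic chart we have $x*x=2x+O(|x|^2)$. So $\RCA$ proves that a Lie group has a neighborhood containing no element of order two. Both examples below violate this. Let $\T=\R/\mathbb Z$, and write $\|t\|_\T$ for the distance from $t$ to $0$.

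\subsection{Weak K\"onig's lemma}

\begin{Lemma}[$\RCA$]\label{lem:wkl}
If weak K\"onig's lemma fails, then there is a compact abelian group which has a modulus of local connectedness, embeds in $\R^3$, and is not Lie.
\end{Lemma}

\begin{proof}
Take $\T^\N$. Kihara \cite[Section 2]{Kihara} proved in $\RCA$ that every Polish space embeds in $\R^3$ if weak K\"onig's lemma fails. Every point of the box $\{x:\|x_m\|_\T<\varepsilon\text{ for }m\leq p\}$ is joined to $0$ by a segment in the box. So these boxes are connected, and they give a modulus. The elements with one coordinate $1/2$ and all others $0$ have order two and converge to $0$.
\end{proof}

This gives the reversals in Theorem \ref{thm:modulus}, and shows that (4) implies weak K\"onig's lemma.

\subsection{Induction}

We make a coordinate of $\T^\N$ dependent, at a late stage, by declaring it to be a huge multiple of a fixed coordinate. This is the dual of a device of Dobritsa \cite{Dobritsa} for computable torsion-free abelian groups; compare \cite{LMN}.

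\begin{Lemma}[$\WKL$]\label{lem:ind}
If $\Ind$ fails, then there is a finite-dimensional, locally connected, compact abelian group which is not Lie.
\end{Lemma}

\begin{proof}
Let $\chi(i)$ be a formula $\exists x\forall y\,\vartheta(i,x,y)$, with $\vartheta$ bounded, which holds at $0$, is preserved by successor, and fails at $n$. For $i<n$, let \emph{column $i$} consist of all tuples $(x_0,\dots,x_i,s)$. Number the tuples in these $n$ columns bijectively by the positive integers.

Call a tuple in column $i$ \emph{free} if
\begin{itemize}
\item $\forall y\,\vartheta(i',x_{i'},y)$ holds for all $i'\leq i$, and
\item $s$ is least such that $\forall i'\leq i\ \forall x<x_{i'}\ \exists y<s\ \neg\vartheta(i',x,y)$.
\end{itemize}
Being free is $\Pi^0_1$, and each column has at most one free tuple. By the $\Pi^0_1$ least number principle and $\Sigma^0_1$-bounding, column $0$ has one. For the same reason, if column $i$ has one, then $\chi(i+1)$ holds, $i+1<n$, and column $i+1$ has one.

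The free indices are unbounded. Otherwise they would form a finite set by bounded $\Sigma^0_1$-comprehension, and there would be a last column containing one.

Enumerate the non-free positive indices without repetition as $m_1,m_2,\dots$, and define
\[G=\{x\in\T^\N:x_{m_s}=2^{s^2}x_0\text{ for all }s\geq1\}.\]

\emph{$G$ is a compact group.}
Let $G_S$ be the subgroup defined by the first $S$ equations. Given $x\in G_{s-1}$, change $x_0$ by at most $2^{-s^2}$ so that the $s$th equation holds, and recompute $x_{m_1},\dots,x_{m_{s-1}}$. The result lies in $G_s$, and no coordinate has moved by more than $2^{1-2s}$. Iterating, we effectively move any point of $G_S$ into $G$, changing each coordinate by at most $4^{-S}$. Apply this to the evident finite rational nets of the groups $G_S$. We obtain a sequence of finite nets in $G$, which presents $G$ as a compact Polish group.

\emph{$G$ is finite-dimensional.}
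Define a continuous map $\iota\colon G\to\mathbb C^{n+1}$ by
\[\iota(x)=\Bigl(e^{2\pi\mathrm ix_0},\ \Bigl(\sum_{m\text{ in column }i}2^{-m}e^{2\pi\mathrm ix_m}\Bigr)_{i<n}\Bigr).\]
Suppose $\iota(x)=\iota(y)$. Then $x_0=y_0$, so $x_m=y_m$ for all non-free $m$. Each column has at most one other index, and its sum determines that coordinate. Hence $x=y$.

\emph{$G$ is locally connected.}
Given $p$, the free indices up to $p$ form a finite set $Z$. The other positive indices up to $p$ occur among $m_1,\dots,m_S$ for some $S$. For $0<\varepsilon<1/4$ put
\[O_\varepsilon=\{x\in G:\|x_0\|_\T<2^{-S^2}\varepsilon,\text{ and }\|x_m\|_\T<\varepsilon\text{ for }m\in Z\}.\]
On this open set we have $\|x_m\|_\T<\varepsilon$ for all $m\leq p$. So it suffices to show that $O_\varepsilon$ is connected.

Suppose $O_\varepsilon$ is split into two disjoint open sets, one containing $0$ and the other containing a point $x$. Take $\varepsilon'<\varepsilon$ with $x\in O_{\varepsilon'}$. Let $C\subseteq O_\varepsilon$ be the closed set defined like $O_{\varepsilon'}$ but with weak inequalities. By the Heine--Borel property, there is $\gamma>0$ such that points of $C$ less than $\gamma$ apart lie in the same part.

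Take a large $S'$. Lift the coordinates of $x$ other than $m_1,\dots,m_{S'}$ to $[-1,1]$, using the lifts nearest to $0$ for the coordinates in $Z\cup\{0\}$. Multiply them by $t\in[0,1]$, and determine the remaining coordinates by the first $S'$ equations. This is a path in $G_{S'}$ from $0$ to $x$. Along it, the coordinates in $Z\cup\{0\}$ are never farther from $0$ than those of $x$.

Sample the path finely, and move each intermediate sample into $G$ as above. If $S'$ is large enough, we get a chain in $C$ from $0$ to $x$ with steps less than $\gamma$. By $\Sigma^0_1$-induction the whole chain lies in one part, a contradiction.

\emph{$G$ is not Lie.}
For free $m$, the point with $m$th coordinate $1/2$ and all others $0$ belongs to $G$ and has order two. Since the free indices are unbounded, every neighborhood contains such a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (4)$\Rightarrow$(1)]
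Assume (4). Lemma \ref{lem:wkl} gives weak K\"onig's lemma, and then Lemma \ref{lem:ind} gives $\Ind$.
\end{proof}

\end{document}
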